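\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CFL}{\mathit{CFL}}

\title{Hilbert functions of curves and the geography of the $H$-function of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all functions that occur as the Heegaard Floer $H$-function of a link in the three-sphere, for any number of components and any linking numbers. The three known properties of this function turn out to be the only restrictions. This describes all possible correction terms of large surgeries on links. It also shows how far the relation between the motivic Poincar\'e series and the $H$-function extends beyond plane curves: the Hilbert function of a reduced curve singularity is the $H$-function of a link if and only if all its subcurves are Gorenstein.
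\end{abstract}

\tableofcontents

\section{Introduction}

A. Campillo, F. Delgado and S. Gusein-Zade discovered (\cite{cdg}) that the Alexander polynomial of an algebraic link can be read off from the ring of functions on the corresponding plane curve.

Let $C=\cup_{i=1}^rC_i$ be a germ of a reduced complex curve with local ring $\mathcal O$. Its Hilbert function is
$$h(v)=\dim\mathcal O/\{f\ |\ \mathrm{ord}_{C_i}f\ge v_i\ \mbox{for all}\ i\},\qquad v\in\Z^r,$$
and its motivic Poincar\'e series (\cite{cdg2}) is
$$P_g(t_1,\ldots,t_r;q)=\frac1{1-q}\sum_{v}t^{v}\sum_{I\subset\{1,\ldots,r\}}(-1)^{|I|}q^{h(v+e_I)},\qquad e_I=\sum_{i\in I}e_i .$$
For plane curves E. Gorsky (\cite{g}) established the polynomiality and the symmetry of the reduced form of $P_g$, and its behaviour when a branch is forgotten. For $r=1$ he matched $P_g$ with the knot Floer homology. Gorsky and A. N\'emethi (\cite{gn}) extended this to all plane curves by proving that
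\begin{equation}\label{gn}
H_L(s)=h(c/2-s).
\end{equation}
Here $L$ is the link of $C$, $c$ is the conductor, and $H_L$ is the {\it $H$-function}.

The $H$-function is defined for every oriented link in $S^3$ (\cite{ras}, \cite{bg}). Up to explicit quadratic terms, the numbers $-2H_L(s)$ are the correction terms of large surgeries on $L$. They give bounds for the four-genus and for the splitting number (\cite{liu}, \cite{bg}). Thus the left side of (\ref{gn}) makes sense for all links, and the right side for all curves. We find out which functions can appear on the left side, and which curves can appear on the right.

We write $|s|=\sum s_i$, $\|s\|=\sum|s_i|$ and $\|s\|_\infty=\max|s_i|$. Let $l=(l_{ik})$ be a symmetric integer $r\times r$ matrix with zero diagonal. For $I\subset\{1,\ldots,r\}$ put
$$\ell_i^I=\sum_{k\in I}l_{ik},\qquad \HH_I=\prod_{i\in I}\left(\Z+\ell^I_i/2\right).$$

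\begin{definition}
A collection of functions $H_I:\HH_I\to\Z$ with $H_\emptyset=0$ is {\it admissible} if it has the following properties.
\begin{enumerate}
\item[{\bf 1.}]{\bf Unit steps.} The difference $H_I(s-e_i)-H_I(s)$ is $0$ or $1$.
\item[{\bf 2.}]{\bf Forgetting components.} There is a number $w_0$ such that
$$H_I(s)=H_{I\setminus i}\big((s_k-l_{ik}/2)_{k\in I\setminus i}\big)\quad\mbox{whenever}\ s_i\ge w_0.$$
\item[{\bf 3.}]{\bf Symmetry.} $H_I(-s)=H_I(s)+|s|$.
\end{enumerate}
\end{definition}

If a link $L$ has linking numbers $l_{ik}$, then the $H$-functions of its sublinks $L_I$ form an admissible collection (\cite{bg}, \cite{glm}). Our main result is the converse.

\begin{theorem}\label{main}
For every $r$, every matrix $l$ and every admissible collection $(H_I)$ there is an oriented link $L\subset S^3$ with linking numbers $l_{ik}$ such that $H_{L_I}=H_I$ for all $I$.
\end{theorem}

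A curve which is not plane has no embedded link in $S^3$, and the invariants built from its Hilbert function (\cite{gn}, \cite{an}) have been related to Floer theory by analogy. Theorem \ref{main} says exactly when a link is nevertheless available.

\begin{theorem}\label{curves}
Let $C$ be a reduced curve singularity of any embedding dimension. The equation (\ref{gn}) holds for some link $L\subset S^3$ and some $c\in\Z^r$ if and only if every non-empty union of branches of $C$ is Gorenstein.
\end{theorem}

For such curves the motivic Poincar\'e series is therefore expressed through correction terms of surgeries, by the same formula as for plane curves. If one prescribes the function only in a finite box, then even the Gorenstein condition disappears. In this sense the Hilbert function of every reduced curve and the rank function of every matroid occur in $H$-functions (Corollary \ref{box}).

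The $H$-function is known for L-space links, where it is given by the Alexander polynomials of the sublinks (\cite{gn}). To our knowledge, its possible values for general links with two or more components have not been described. The closest computation is the formula of J. Bodn\'ar, D. Celoria and M. Golla (\cite{bcg}) for the sum of an L-space knot and the mirror image of another one. It is our starting point for $r=1$. The weighted complexes used below are a multivariable form of the $t$-modified complexes of P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o (\cite{oss}) and of their generalizations by A. Alfieri and A. Cavallo (\cite{alf}, \cite{cav}).

Theorem \ref{main} concerns only the free part of the Floer homology. We do not control the torsion, and we do not determine the $H$-functions of L-space links, which obey further restrictions already for knots (\cite{hw}).

\bigskip

Here is the plan. Section 2 collects the facts on link Floer homology and extends the $H$-function to arbitrary weights. Section 3 treats knots, where everything follows from one arithmetic construction.

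In section 4 we tie these knots into the components of an arbitrary link and compute the resulting $H$-function exactly (Theorem \ref{tie}). This operation acts on each variable separately, so an interaction between the components has to come from elsewhere. Section 5 obtains it from torus links, but only up to a bounded error. In section 6 two applications of Theorem \ref{tie} remove the error and prove Theorem \ref{main}. Section 7 contains the applications to curves. Two technical proofs are postponed to the Appendix.

\section{The $H$-function and its generalization}

\subsection{Link Floer complex}

Let $\F=\Z/2\Z$. To a link $L$ with $r$ components one associates a finitely generated free complex $\CFL(L)$ over $\F[U_1,V_1,\ldots,U_r,V_r]$, defined up to homotopy (\cite{os}, \cite{zem}). We use the Alexander grading $A$ and the grading $\delta=\mathrm{gr}_{w}-|A|$, where $\mathrm{gr}_w$ is the Maslov grading. The variables $U_i$ and $V_i$ have Alexander degrees $-e_i$ and $e_i$, and both have $\delta=-1$. The differential preserves $A$ and lowers $\delta$ by 1.

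The part $\CFL(L)_s$ of Alexander degree $s$ is a free complex over the polynomial ring in $\UU_i=U_iV_i$. The operators $\UU_i$ are homotopic to each other. The homology is the sum of one copy of $\F[\UU]$ and a torsion module. By definition, the generator of $\F[\UU]$ has $\mathrm{gr}_w=-2H_L(s)$. Equivalently, it has $\delta=-W_L(s)$, where
$$W_L(s)=2H_L(s)+|s|.$$

From now on we describe admissible collections by the functions $W_I=2H_I+|s|$. These functions are even, they change by $\pm1$ at every step, and $W_I(s)\equiv|s|\pmod 2$. For $\varepsilon=\pm1$ define an operator $E_i^\varepsilon$ by
$$(E_i^\varepsilon W_{I\setminus i})(s)=\varepsilon s_i+\ell_i^I/2+W_{I\setminus i}\big((s_k-\varepsilon l_{ik}/2)_{k\in I\setminus i}\big).$$
By the three properties, there is an integer $w\ge1$ such that
\begin{equation}\label{ext}
W_I(s)\ge (E_i^\varepsilon W_{I\setminus i})(s),\quad\mbox{with equality if}\ \varepsilon s_i\ge w-1 .
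\end{equation}
In particular, if $s^0$ is the nearest point to $s$ in the box $\{\|\cdot\|_\infty\le w\}\cap\HH_I$, then
\begin{equation}\label{out}
W_I(s)=W_I(s^0)+\|s-s^0\| .
\end{equation}

We need three more standard facts (\cite{os}, \cite{oslens}).

\smallskip
{\bf Connected sums.} The complex of a connected sum is the tensor product of the complexes over the two variables of the joined components. We denote by $L\#(K_1,\ldots,K_r)$ the result of adding a knot $K_i$ to the $i$th component of $L$ for every $i$.

\smallskip
{\bf Mirror image.} The complex of the mirror image $\overline L$ is dual to $\CFL(L)$, with $A(x^\vee)=-A(x)$ and $\delta(x^\vee)=1-r-\delta(x)$.

\smallskip
{\bf L-space knots.} Let $K$ be an L-space knot of genus $g$, and let $\Delta_K(t)/(1-t)=\sum_{\sigma\in S}t^\sigma$, where $\min S=0$. Then
$$W_K(x)=2\,\#\big(S\cap[0,g-x)\big)+x .$$
The complex $\CFL(K)$ is the minimal free resolution of a monomial ideal $J_K\subset\F[U,V]$. The generators of $J_K$ will be called {\it vertices}. They correspond to the elements $\sigma\in S$ with $\sigma-1\notin S$, and have $A=g-\sigma$, $\delta=-W_K(A)$. Two consecutive vertices are joined by a relation, called an {\it edge}. The part of $J_K$ of Alexander degree $x$ is a free $\F[\UU]$-module with one generator, of degree $\delta=-W_K(x)$.

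\subsection{Weighted complexes}

\begin{definition}
A {\it weighted complex} $C$ consists of finitely many generators $x$ with real degrees, and of a matrix $(c_{xy})$ over $\F$ with zero square, such that $c_{xy}\neq0$ implies $\deg y\ge\deg x-1$.
\end{definition}

It defines a graded free complex $C^-$ over the ring $\F[\zeta^e:e\in\R_{\ge0}]$, where $\deg\zeta=-1$ and
$$\partial x=\sum_y c_{xy}\,\zeta^{\deg y-\deg x+1}y .$$
Let $C^\infty$ be obtained by inverting $\zeta$, and let $C^+=C^\infty/C^-$. A generator $x$ contributes to $C^+$ in degree $d$ if and only if $\deg x<d$.

Gaussian elimination, starting from the smallest exponent, splits $C^-$ into summands of rank one and summands of the form $\partial x=\zeta^ey$. The {\it spectrum} of $C$ is the collection of the numbers $-\deg x$ over the summands of rank one. Let $\omega(C)$ be its greatest element. Then
\begin{equation}\label{crit}
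\omega(C)\le-d\quad\Longleftrightarrow\quad\mbox{the map}\ H_d(C^\infty)\to H_d(C^+)\ \mbox{is zero}.
\end{equation}
Duality changes the sign of the spectrum, and $\omega$ is additive under tensor products. By (\ref{crit}), lowering the degrees of the generators cannot decrease $\omega$. Consequently, if two weighted complexes have the same matrix and their degrees differ by at most $e$, then their values of $\omega$ differ by at most $e$.

\begin{definition}
Let $\Phi$ be a function on the lattice of $L$ such that $|\Phi(a)-\Phi(b)|\le\|a-b\|$. The weighted complex $C(L,\Phi)$ has the generators of $\CFL(L)$, with
$$\deg x=\delta(x)-\Phi(A(x)),$$
and its matrix is obtained by setting all the variables equal to 1. Put
$$W_L[\Phi]=\omega(C(L,\Phi))-(r-1).$$
\end{definition}

A monomial in the coefficient of $y$ in $\partial x$ has total degree $\delta(y)-\delta(x)+1\ge\|A(x)-A(y)\|$, so this is indeed a weighted complex. The same construction applies to homogeneous maps and homotopies. Hence the spectrum depends only on $L$ and $\Phi$.

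\begin{lemma}\label{weights}
a) Let $T_1,\ldots,T_r$ be L-space knots, possibly trivial. Put $L'=L\#(T_1,\ldots,T_r)$ and $\Phi(A)=\sum W_{T_i}(s_i-A_i)$. Then $W_L[\Phi]=W_{L'}(s)$. In particular, $W_L[\,\|s-\cdot\|\,]=W_L(s)$.

b) $W_L[-\|s-\cdot\|\,]=-W_{\overline L}(s)$.
\end{lemma}

\begin{proof}
a) The complex $\CFL(L')$ is quasi-isomorphic to the tensor product $D$ of $\CFL(L)$ with the ideals $J_{T_i}$. The complex $D_s$ is free over $\F[\UU_1,\ldots,\UU_r]$, with one generator of degree $\delta(x)-\Phi(A(x))$ for each $x$. The substitution $\UU_i=\zeta^2$ turns it into $C^-(L,\Phi)$.

Since both complexes are free and graded, we may make this substitution in $\CFL(L')_s$ instead. Identifying all $\UU_i$ amounts to taking the iterated cone of the $r-1$ null-homotopic maps $\UU_i-\UU_1$. The result is a sum of copies of $\CFL(L')_s$, shifted down by $0,\ldots,r-1$. So the least element of the spectrum is $W_{L'}(s)$, and the greatest is $W_{L'}(s)+r-1$.

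b) The dual of $C(L,-\|s-\cdot\|)$ is $C(\overline L,\|-s-\cdot\|)$ with all degrees raised by $r-1$. By the proof of a), the least element of its spectrum is $W_{\overline L}(s)-(r-1)$.
\end{proof}

\section{Example: knots}

Let $T$ be an L-space knot and let $Z$ be a connected sum of L-space knots. We take for $\CFL(Z)$ the tensor product of the resolutions described above. Its generators will be called {\it cells}, and the products of vertices will be called vertices. For $U=V=1$ it is the cellular chain complex of a product of subdivided intervals. For a cell $z$ put
$$y(z)=-\delta(z),\qquad f_z(u)=W_T(u+A(z))-y(z).$$
We always have $y(z)\ge|A(z)|$, since this holds for the vertices and edges of every factor.

The complex of $T\#\overline Z$ is quasi-isomorphic to $\mathrm{Hom}(\CFL(Z),J_T)$. Up to torsion, a homogeneous class in it is the multiplication by a Laurent monomial which sends the monomials of all vertices into $J_T$. Therefore, as in \cite{bcg},
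\begin{equation}\label{bcg}
W_{T\#\overline Z}(s)=\max\{f_z(s)\ |\ z\ \mbox{is a vertex}\}.
\end{equation}
The next lemma allows us to prescribe the terms that matter in this maximum. It also controls the cells of positive dimension, which will be essential for links.

\begin{definition}
A {\it set of peaks} is a finite non-empty set $\Sigma$ of pairs of integers $(a,c)$ with $a\equiv c\pmod2$, invariant under $(a,c)\mapsto(-a,c)$.
\end{definition}

\begin{lemma}\label{knots}
Let $\Sigma$ be a set of peaks and let $\mu,\rho>0$. There are knots $T$ and $Z$ as above, and disjoint sets of cells $S_0,S_+,S_-$, with the following properties.

1) Every $z\in S_0$ is a vertex, and $f_z(u)=c'-|u-a|$ for $|u|\le\rho$, where $(a,c)\in\Sigma$ for some $c\ge c'$. Every element of $\Sigma$ occurs with $c'=c$.

2) If $z\in S_\pm$, then $f_z(u)=\pm(u+A(z))-y(z)$ for $|u|\le\rho$. If $z\notin S_\pm$, then $\pm A(z)-y(z)\le-\mu$.

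3) If $z\notin S_0\cup S_+\cup S_-$, then $f_z(0)\le-\mu$.

4) The differential does not connect cells from two different sets among $S_0,S_+,S_-$.
\end{lemma}

We prove this lemma in the Appendix.

Let $r=1$, let $W$ be admissible, and let $w$ be as in (\ref{ext}). Take $\Sigma=\{(a,W(a)):|a|\le w\}$ and $\mu=\rho=w$. For $|s|\le w$ the vertices from $S_0$ contribute exactly $W(s)$ to (\ref{bcg}), and the other vertices contribute at most $\max(s,-s)\le W(s)$. Thus $T\#\overline Z$ has the required $H$-function on $[-w,w]$. It vanishes at $s=w$, so it is the required function everywhere. This proves Theorem \ref{main} for knots.

\section{Tying knots into a link}

\begin{theorem}\label{tie}
Let $M$ be any link with $r$ components, let $\Sigma_1,\ldots,\Sigma_r$ be sets of peaks, and let $w>0$. There are knots $K_1,\ldots,K_r$ such that the link $L=\overline M\#(K_1,\ldots,K_r)$ satisfies
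\begin{equation}\label{transform}
W_{L_I}(s)=\max\Big\{\sum_{i\in I}c_i-W_{M_I}(a-s)\ \Big|\ (a_i,c_i)\in\Sigma_i\cup\{(\pm n,n)\}\Big\}
\end{equation}
for all $I\ne\emptyset$, all $s\in\HH_I$ with $\|s\|_\infty\le w$, and all sufficiently large integers $n$.
\end{theorem}

We call $(\pm n,n)$ the {\it infinite peaks}.

\smallskip
\begin{proof}
Choose $\rho$ such that $|s_i-A_i(x)|\le\rho$ for all these $I$ and $s$ and all generators $x$ of $\CFL(\overline M_I)$. Apply Lemma \ref{knots} to every $\Sigma_i$, with this $\rho$ and a large $\mu$, and put $K_i=T_i\#\overline Z_i$. There are finitely many pairs $(I,s)$, so it is enough to prove (\ref{transform}) for one of them and all large $\mu$. To simplify the notation, let $I=\{1,\ldots,r\}$.

By Lemma \ref{weights}, $W_L(s)=\omega(C)-(r-1)$, where the weighted complex $C$ has the generators $x\otimes z_1^\vee\otimes\dots\otimes z_r^\vee$ of degrees
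\begin{equation}\label{deg}
\delta(x)-\sum_i f_{z_i}(s_i-A_i(x)).
\end{equation}
Here $x$ is a generator of $\CFL(\overline M)$ and $z_i$ is a cell of $Z_i$.

For every $i$ let $\sigma_i$ be either a vertex from the set $S_0$ of $Z_i$, or one of the signs $\pm$. We define a simpler weighted complex $C_\sigma$. If $\sigma_i$ is a vertex, we keep only the generators with $z_i=\sigma_i$. If $\sigma_i=\pm$, we keep all $z_i$, but replace $f_{z_i}(u)$ in (\ref{deg}) by $\pm(u+A(z_i))-y(z_i)$.

Let us compute $\omega(C_\sigma)$. Put $\varphi_i=f_{\sigma_i}$ in the first case and $\varphi_i(u)=\pm u$ in the second. Then $C_\sigma$ is the tensor product of $C(\overline M,\sum\varphi_i(s_i-\cdot))$ with one more factor for each sign. This factor has the generators $z^\vee$ of degrees $y(z)\mp A(z)$. It is dual to the complex obtained from $\CFL(Z_i)$ by setting $V=1$ or $U=1$, which computes $HF^-(S^3)$. So its spectrum is $\{0\}$. For $|u|\le\rho\le n$ we have $\pm u=n-|u\mp n|$. By Lemma \ref{weights} b) and the property 1), the number
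$$\Omega=\max_\sigma\omega(C_\sigma)$$
equals $r-1$ plus the right side of (\ref{transform}). In particular, it does not depend on $\mu$. We have to show that $\omega(C)=\Omega$.

Let $\pi_\sigma:C^\infty\to C_\sigma^\infty$ send each generator to the corresponding generator, multiplied by the power of $\zeta$ that preserves the degree, or to zero if it was not kept. A vertex is a cycle which generates the homology of a product of intervals. Hence $\pi_\sigma$ is a quasi-isomorphism. Since $W_{T_i}(u)\ge\pm u$, it maps $C^-$ to $C^-_\sigma$. We get a chain map
\begin{equation}\label{plus}
C^+\longrightarrow\bigoplus_\sigma C_\sigma^+ .
\end{equation}

For $|u|\le\rho$ the functions $f_z(u)$ are bounded from above independently of $\mu$. By the property 3), a generator of $C$ with some $z_i\notin S_0\cup S_+\cup S_-$ has degree at least $\mu-\kappa$, where $\kappa$ does not depend on $\mu$. By the property 2), the same holds for a generator of $C_\sigma$ with $\sigma_i=\pm$ and $z_i\notin S_\pm$ for some $i$. Each of the remaining generators of $C$ corresponds to a remaining generator of exactly one $C_\sigma$, of the same degree, and conversely. Therefore (\ref{plus}) is an isomorphism in all degrees $d\le\mu-\kappa$.

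Now (\ref{crit}) shows that for $d\le\mu-\kappa-1$ the inequalities $\omega(C)\le-d$ and $\Omega\le-d$ are equivalent. For large $\mu$ this gives $\omega(C)=\Omega$.
\end{proof}

\section{Interaction of the components}

\subsection{Linear weights}

For $t\in[-1,1]^r$ put
$$\Upsilon(L;t)=W_L[\Phi],\qquad\Phi(A)=-\sum t_iA_i .$$
We call $t_i$ the weight of the $i$th component. For knots this is the invariant of \cite{oss}, up to normalization.

\begin{lemma}\label{band}
The invariant $\Upsilon$ is additive under split unions. If two components of the same weight are fused by an oriented band into one component of this weight, then the change of $\Upsilon$ is bounded by an absolute constant.
\end{lemma}

The proof is given in the Appendix.

Let $\beta(\theta)=\{\theta\}(1-\{\theta\})$, where $\{\theta\}$ is the fractional part. This function is even and has period 1.

\begin{lemma}\label{torus}
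Let $k\ge1$, $m\in\Z$, $t\in[-1,1]^k$ and $\theta=\sum_{j}(1+t_j)/2$. For the torus link $T(k,km)$ we have
$$\big|\Upsilon(T(k,km);t)-m\big(\theta(k-\theta)-\beta(\theta)\big)\big|\le2k .$$
\end{lemma}

\begin{proof}
For $m=0$ the link is trivial and $\Upsilon=0$. Let $m>0$. Our link belongs to the union of $k$ branches $y=\lambda_jx^m$, so it is an L-space link (\cite{gn2}). Give $x$ and $y$ the degrees 1 and $m$. The functions of degree $e$ correspond to the polynomials in $\lambda$ of degree at most $e/m$. By interpolation,
$$h(v)=\sum_{j=1}^k\max(0,v_j-(j-1)m)\quad\mbox{for}\ v_1\ge\dots\ge v_k .$$
All coordinates of the conductor equal $(k-1)m$. By (\ref{gn}), for $s_1\le\dots\le s_k$ we get $W(s)=\sum_j|s_j-(k+1-2j)m/2|$. Thus for every $s$
$$W(s)=\max_{\varepsilon\in\{\pm1\}^k}\big(\varepsilon\cdot s+m\,a(\varepsilon)(k-a(\varepsilon))\big),$$
where $a(\varepsilon)$ is the number of plus signs. We use this formula for real $s$ too.

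Let $Y=\min_{s\in\R^k}(W(s)-t\cdot s)$. By linear programming duality, $Y$ is the greatest expectation of $m\,a(k-a)$ over all random vectors $\varepsilon$ with mean $t$. The integer $a$ has mean $\theta$, so its variance is at least $\beta(\theta)$. This bound is attained. Indeed, put half-open intervals of lengths $(1+t_j)/2$ one after another, and let $\varepsilon_j=1$ when the $j$th interval meets a uniformly random translate of $\Z$. Hence $Y=m(\theta(k-\theta)-\beta(\theta))$.

We claim that the spectrum for the weight $-t\cdot A$ lies in $[Y-k,Y+2k-1]$. Some lattice point has $W(s)-t\cdot s\le Y+k$. Since $t\cdot(s-A)\le\|s-A\|$, the upper bound follows from Lemma \ref{weights}.

For the lower bound choose a model of $\CFL$ whose differential vanishes modulo all the variables. Its generators of Alexander degree $s$ form a basis of the degree $s$ homology of the tensor product of $\CFL$ with the Koszul complex of $U_1,V_1,\ldots,U_k,V_k$. This part of the tensor product is filtered by the complexes $\CFL_{s'}$ with $\|s'-s\|\le k$, without a shift of $\delta$. For an L-space link their homology lies in degrees $\delta\le-W(s')\le-W(s)+k$. So every generator has $-\deg x\ge W(A(x))-t\cdot A(x)-k\ge Y-k$, and the claim is proved.

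The claim gives the lemma for $m>0$. It also gives it for the mirror image, because there $\Upsilon$ is minus the least element of the same spectrum.
\end{proof}

\subsection{A link with a prescribed interaction}

Let $p$ be an odd prime. We identify the elements of $(\Z/p)^\times$ with the integers $0<j<p$ and put $t(j)=2j/p-1$. Note that $t(-j)=-t(j)$.

\begin{lemma}\label{base}
Fix $r$, $l$, $p$ and an even function $g:(\Z/p)^\times\to\Z$. There is a positive integer $C_0$ with the following property. For every $X>0$ and for arbitrarily large $N$ there are a link $M$ with linking numbers $l_{ik}$, integers $x_j=-x_{-j}$ and real numbers $b_j=b_{-j}$ such that
$$\Big|W_{M_I}(v)-\sum_{i\in I}\big(t(j_i)v_i+b_{j_i}\big)-N\,g\Big(\sum_{i\in I}j_i\Big)\Big|\le C_0$$
whenever $j_i\in(\Z/p)^\times$, $\sum_{i\in I} j_i\ne0$ in $\Z/p$, $v\in\HH_I$ and $|v_i-x_{j_i}|\le X$ for all $i\in I$.
\end{lemma}

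\begin{proof}
We begin with a classical argument with characters. We have $\beta(\theta)=\frac16-\sum_{n\ge1}\cos(2\pi n\theta)/(\pi n)^2$. So for a non-trivial even character $\chi$ modulo $p$ the sum $\sum_j\chi(j)\beta(j/p)$ is a non-zero multiple of the Dirichlet value $L(2,\overline\chi)\ne0$. For the trivial character it is positive. Hence the functions $j\mapsto\beta(nj/p)$, $0<n<p$, span all even functions on $(\Z/p)^\times$. Their values are rational, and for $n=p$ we get the zero function. Therefore there are integers $m_1,\ldots,m_p$ and $D>0$ with
\begin{equation}\label{fourier}
-\sum_{n=1}^pm_n\beta(nj/p)=D\,g(j),\qquad\sum_{n=1}^pn^2m_n=0 .
\end{equation}

Let $N=DN'$. For $n=1,\ldots,p$ take the link $T(nr,nrN'm_n)$ and colour its components by $1,\ldots,r$, using each colour $n$ times. For every $i<k$ take $|l_{ik}|$ Hopf links with the sign of $l_{ik}$, coloured by $i$ and $k$. Form the split union of all these links and fuse the components of each colour into one by oriented bands. By (\ref{fourier}), the resulting link $\Lambda$ has linking numbers $l_{ik}$.

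The sublink $\Lambda_I$ is obtained in the same way from the links $T(n|I|,n|I|N'm_n)$, Hopf links and unknots. The number of bands does not depend on $N$. Put $t_i=t(j_i)$ and $\theta=\sum_{i\in I}j_i/p$. By Lemmas \ref{band} and \ref{torus}, up to an error bounded independently of $N$,
$$\Upsilon(\Lambda_I;t)\approx N'\sum_nm_n\big(n^2\theta(|I|-\theta)-\beta(n\theta)\big)=N\,g\Big(\sum_{i\in I} j_i\Big).$$

Now let $K=T(p,pm+1)$ and $M=\Lambda\#(K,\ldots,K)$. For $0<k<p$ the semigroup of $K$ meets the interval $[(k-1)(pm+1),k(pm+1))$ in exactly $k$ residue classes modulo $p$. So for every $j$ the function $W_K(x)-t(j)x$ is $p$-periodic on an interval of length $pm+1$. Let $x_j$ be an integer nearest to the middle of this interval, and let $b_j$ be the value at $x_j$. As $W_K$ is even, we may assume $x_{-j}=-x_j$ and $b_{-j}=b_j$. On this interval $|W_K(x)-t(j)x-b_j|\le p$.

Choose $m$ so large that the numbers $v_i-A_i(x)$ lie in these intervals for all our $v$ and all generators $x$ of $\CFL(\Lambda_I)$. By Lemma \ref{weights}, $W_{M_I}(v)$ then differs by at most $rp$ from $\sum(t_iv_i+b_{j_i})+\Upsilon(\Lambda_I;t)$.
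\end{proof}

\section{Realization}

\subsection{Exact corners}

Let $\mathcal A$ be a finite set with an involution $\alpha\mapsto-\alpha$ without fixed points. Suppose that non-empty sets $I_\alpha=I_{-\alpha}$ covering $\{1,\ldots,r\}$ are given. An {\it assignment} on a set $I\ne\emptyset$ is a family $(\alpha_i)_{i\in I}$ with $i\in I_{\alpha_i}$. We call it {\it pure} if all $\alpha_i$ equal the same $\alpha$ and $I=I_\alpha$.

\begin{lemma}\label{corners}
For every matrix $l$ and all positive integers $\rho,D$ there are a link $M'$ with linking numbers $-l_{ik}$, integers $B$ and $P_\alpha=-P_{-\alpha}$, and points $o_\alpha=-o_{-\alpha}\in\HH_{I_\alpha}$ with $|o_{\alpha,i}-P_\alpha|\le\frac12$, such that:

a) For $I=I_\alpha$ and every integer vector $u$ with $\|u\|_\infty\le\rho$
$$W_{M'_I}(o_\alpha+u)=B_\alpha+\|u\|,$$
where $B_\alpha$ is the one of the numbers $|I|B$, $|I|B+1$ which has the parity of $|o_\alpha|$.

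b) If an assignment on $I$ is not pure, and $|s_i-P_{\alpha_i}|\le\rho+1$ for all $i\in I$, then $W_{M'_I}(s)\ge|I|B+D$.
\end{lemma}

\begin{proof}
We have $\|u\|=\max_\varepsilon\varepsilon\cdot u$, and we shall produce each of these linear functions separately.

\smallskip
{\bf 1. Labels.} A {\it label} over $\alpha$ is a pair $\gamma=(\alpha,\varepsilon)$ with $\varepsilon\in\{\pm1\}^{I_\alpha}$. Put $-\gamma=(-\alpha,-\varepsilon)$. For $i\in I_\alpha$ let $j_{\gamma,i}=-\varepsilon_i3^{\nu}$, where the exponent $\nu\ge0$ is the same for $(\gamma,i)$ and $(-\gamma,i)$, and all exponents are otherwise distinct.

A {\it labelled assignment} is an assignment together with a label $\gamma_i$ over every $\alpha_i$. It is determined by the non-zero integer $\sum_{i\in I}j_{\gamma_i,i}$. Choose an odd prime $p$ so large that these sums and the numbers $j_{\gamma,i}$ are non-zero modulo $p$, the sums stay distinct, and
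$$|t(j_{\gamma,i})-\varepsilon_i|\le\frac1{2\rho r}.$$
Define an even function $g$ on these sums by
$$g=\begin{cases}
0,&\mbox{if the assignment is pure and all labels coincide},\\
1,&\mbox{if the assignment is pure and the labels do not all coincide},\\
-1,&\mbox{if the assignment is not pure},
\end{cases}$$
and by zero on the other residues. Take $C_0$ from Lemma \ref{base}, and put $C_1=C_0+r(C_0+r+\rho+2)$. Let $M$ be the link from that lemma with $X=2\rho(2C_0+1)+\rho+2$ and $N\ge D+C_1$. We write $t_{\gamma,i}$, $x_{\gamma,i}$, $b_{\gamma,i}$ for the numbers attached to the residue $j_{\gamma,i}$.

\smallskip
{\bf 2. Exactly linear pieces.} Let $\gamma=(\alpha,\varepsilon)$ and $I=I_\alpha$. At a step in the direction $\varepsilon_ie_i$ the function $\phi(v)=\varepsilon\cdot v-W_{M_I}(v)$ increases by 0 or 2. Start from a lattice point nearest to $(x_{\gamma,i})_{i\in I}$ and add the vector $2\rho\varepsilon$ to it $2C_0+1$ times. By Lemma \ref{base}, the total increase of $\phi$ is at most $(2C_0+1)+2C_0<2(2C_0+1)$. So one of these moves does not change $\phi$. By monotonicity, $\phi$ is constant on the cube which has this move as a diagonal. If $v^\gamma$ is the centre of the cube, then
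\begin{equation}\label{linear}
W_{M_I}(v^\gamma+u)=W_{M_I}(v^\gamma)+\varepsilon\cdot u\quad\mbox{for}\ \|u\|_\infty\le\rho ,
\end{equation}
and $|v_i^\gamma-x_{\gamma,i}|\le X-\rho-2$. By symmetry we may take $v^{-\gamma}=-v^\gamma$.

\smallskip
{\bf 3. Peaks.} Suppose for a moment that $P_\alpha$, $o_\alpha$ and $B$ are chosen. Put $a_{\gamma,i}=v^\gamma_i+o_{\alpha,i}\in\Z$. Choose integers $c_{\gamma,i}=c_{-\gamma,i}\equiv a_{\gamma,i}\pmod2$ with
\begin{equation}\label{heights}
\sum_{i\in I_\alpha}c_{\gamma,i}=W_{M_{I_\alpha}}(v^\gamma)+B_\alpha,\qquad
|c_{\gamma,i}-t_{\gamma,i}v_i^\gamma-b_{\gamma,i}-B|\le C_0+r .
\end{equation}
To do so, round all of them but one to the nearest integer of the required parity, and find the last one from the equation. It has the right parity because $W(v)\equiv|v|$, and it satisfies the estimate because here $g=0$.

There is a constant $C_2>0$, which depends on $M$ but not on $P_\alpha$ and $B$, such that
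$$W_{M_I}(v)\ge\|v\|-C_2,\qquad c_{\gamma,i}\le B+C_2,\qquad|a_{\gamma,i}-P_\alpha|\le C_2$$
for all $I$, $v$, $\gamma$ and $i$. The first inequality follows from (\ref{out}). We now choose $P_\alpha=-P_{-\alpha}$ at mutual distances at least $(r+2)C_2+\rho+1$, then the points $o_\alpha$, and finally $B\ge\max|P_\alpha|+\rho+1+rC_2$.

Let $\Sigma_i$ consist of all the pairs $(a_{\gamma,i},c_{\gamma,i})$. Let $M'$ be the link obtained from $M$ by Theorem \ref{tie}, with $w=\max|P_\alpha|+\rho+1$.

\smallskip
{\bf 4. The maximum.} Take an assignment on $I$ and a point $s$ with $|s_i-P_{\alpha_i}|\le\rho+1$. Every term of (\ref{transform}) is at most $C_2+\sum_i(c_i-|a_i-s_i|)$, and every summand here is at most $B+C_2$. If the $i$th peak is infinite, or its label is not over $\alpha_i$, then the $i$th summand is at most $B-rC_2$. In this case the whole term is at most $|I|B$.

The other terms correspond to the labellings of our assignment. For them $|a_i-s_i-v_i^{\gamma_i}|\le\rho+2$. By Lemma \ref{base} and (\ref{heights}), such a term differs from $|I|B-Ng$ by at most $C_1$.

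If the assignment is not pure, then $g=-1$, and we get b). Suppose that it is pure and $s=o_\alpha+u$ with $\|u\|_\infty\le\rho$. The terms with $g=1$ are at most $|I|B$. By (\ref{linear}) and (\ref{heights}), the term in which all labels equal $(\alpha,\varepsilon)$ is exactly $B_\alpha+\varepsilon\cdot u$. Taking the maximum over $\varepsilon$, we get a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(W_I)$ be an admissible collection, and let $w$ be as in (\ref{ext}). Denote by $Q_I\subset\HH_I$ the box $\|s\|_\infty\le w$, and by $R$ the maximum of $|W_I|$ over all these boxes.

Let $\mathcal A$ be the set of triples $\alpha=(I_\alpha,s_\alpha,\pm)$ with $I_\alpha\ne\emptyset$ and $s_\alpha\in Q_{I_\alpha}$. The involution changes the signs of the last two entries. Apply Lemma \ref{corners} with $\rho=2w$ and $D=r(R+r)+R$, and write $W'_I=W_{M'_I}$.

Put $a_{\alpha,i}=o_{\alpha,i}+s_{\alpha,i}\in\Z$. As before, choose integers $c_{\alpha,i}=c_{-\alpha,i}\equiv a_{\alpha,i}\pmod 2$ with
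$$\sum_{i\in I_\alpha}c_{\alpha,i}=B_\alpha+W_{I_\alpha}(s_\alpha),\qquad|c_{\alpha,i}-B|\le R+r .$$
Let $\Sigma_i$ consist of the pairs $(a_{\alpha,i},c_{\alpha,i})$, and let $L$ be obtained from $M'$ by Theorem \ref{tie}. Its linking numbers are $l_{ik}$. We show that $W_{L_I}=W_I$.

Let $G_I(s)$ be the maximum of the terms $\sum c_i-W'_I(a-s)$ without infinite peaks. These terms correspond to the assignments on $I$. Let $s\in Q_I$. By Lemma \ref{corners}, a pure assignment gives $W_I(s_\alpha)-\|s_\alpha-s\|$, which is at most $W_I(s)$, with equality for $s_\alpha=s$. Any other assignment gives at most $r(R+r)-D=-R$. Hence $G_I=W_I$ on $Q_I$. For an arbitrary $s$ the equation (\ref{out}) implies
$$G_I(s)\le G_I(s^0)+\|s-s^0\|=W_I(s).$$

Now consider a term whose $i$th peak is $(\varepsilon n,n)$. Apply (\ref{ext}) to $M'$, whose linking numbers are $-l_{ik}$. For large $n$ this term equals
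$$\varepsilon s_i+\ell_i^I/2+\sum_{k\in I\setminus i}c_k-W'_{I\setminus i}\big((a_k-s_k+\varepsilon l_{ik}/2)_{k\in I\setminus i}\big).$$
By induction on $|I|$, for every $s\in\HH_I$ the right side of (\ref{transform}) has a value $\Psi_I(s)$ independent of large $n$, and
$$\Psi_I=\max\Big(G_I,\ \max_{i,\varepsilon}E_i^\varepsilon\Psi_{I\setminus i}\Big),\qquad\Psi_\emptyset=0 .$$
Suppose that $\Psi_{I\setminus i}=W_{I\setminus i}$ for all $i$. By (\ref{ext}), no entry of this maximum exceeds $W_I$. The first entry equals $W_I$ in the box, and at any point outside the box one of the other entries does. Thus $\Psi_I=W_I$ for all $I$. By Theorem \ref{tie}, $W_{L_I}=W_I$ on $Q_I$.

Finally, let $s\notin Q_I$, say $\varepsilon s_i>w$. Using induction on $|I|$ once more, we obtain
$$W_I(s)=(E_i^\varepsilon W_{L_{I\setminus i}})(s)\le W_{L_I}(s)\le W_{L_I}(s^0)+\|s-s^0\|=W_I(s).$$
This completes the proof. $\Box$

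\section{Relation to curve singularities}

\subsection{Proof of Theorem \ref{curves}}

Let $C_I=\cup_{i\in I}C_i$, and let $\mathcal O_I$, $h_I$, $c^I$, $\delta_I$ be its local ring, Hilbert function, conductor and delta invariant. If $v_i\le0$, then $h_I(v)$ is the value of $h_{I\setminus i}$ on the remaining coordinates. For $v\ge0$ the equality $h_I(v)=|v|-\delta_I$ holds exactly when $v\ge c^I$. The curve $C_I$ is Gorenstein if and only if $|c^I|=2\delta_I$, and in this case (\cite{cdk})
\begin{equation}\label{gor}
h_I(c^I-v)=h_I(v)+\delta_I-|v|\quad\mbox{for all}\ v .
\end{equation}

Suppose that all $C_I$ are Gorenstein. For $i\ne k$ let $l_{ik}$ be the length of the scheme $C_i\cap C_k$. The module of Rosenlicht differentials on $C_I$ has one generator $\eta$, whose pole on the $k$th branch has order $c^I_k$. The Rosenlicht differentials on $C_{I\setminus i}$ are those which vanish on the $i$th branch. They form the module $\mathfrak p_i\eta$, where $\mathfrak p_i\subset\mathcal O_I$ is the ideal of $C_i$. Since $C_{I\setminus i}$ is Gorenstein too, $\mathfrak p_i$ is generated by one function. The order of this function on $C_k$ is $l_{ik}$. Therefore
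$$c^I_k=c_k^{I\setminus i}+l_{ik},\qquad c^I_k=2\delta_{\{k\}}+\ell^I_k .$$
So the functions $H_I(s)=h_I(c^I/2-s)$ are defined on $\HH_I$ and have the forgetting property. They clearly have unit steps, and their symmetry is (\ref{gor}). Theorem \ref{main} provides the required link.

Conversely, suppose that (\ref{gn}) holds. By forgetting components we get $H_{L_I}(s)=h_I(b/2-s)$ for some integer vector $b$ depending on $I$. The symmetry of $H_{L_I}$ says that
$$h_I(b-v)=h_I(v)+|b|/2-|v| .$$
In particular, $h_I(b+u)=|b|/2+|u|$ for $u\ge0$. This forces $b\ge0$, then $|b|=2\delta_I$ (take $u$ large), and then $b\ge c^I$ (take $u=0$). For $v=e_k$ we get $h_I(b-e_k)=\delta_I\ne|b-e_k|-\delta_I$, so $b_k$ cannot exceed $c_k^I$. Hence $b=c^I$, and $C_I$ is Gorenstein. $\Box$

\begin{example}
Theorem \ref{curves} applies to every branch with a symmetric semigroup. It also applies to every reduced curve on a Gorenstein surface germ whose branches are Cartier divisors. It excludes four general lines through the origin in $\mathbb C^3$: this curve is a complete intersection, but three of the lines form a curve which is not Gorenstein.
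\end{example}

\subsection{Arbitrary curves and matroids}

\begin{corollary}\label{box}
Let $h$ be a function on a box $\{v\in\Z^r:0\le v\le c\}$ such that $h(0)=0$ and every difference $h(v+e_i)-h(v)$ is $0$ or $1$. Then there is a link $L$ with zero linking numbers such that
$$H_L(2c-v)=h(v)\quad\mbox{for}\ 0\le v\le c .$$
\end{corollary}

\begin{proof}
Let $l=0$. Put $W_I(s)=\|s\|$ for the proper subsets $I$, and for the full set put
$$W(s)=\max\Big(\|s\|,\ \max_{v,\,\pm}\big(2h(v)+|2c-v|-\|\pm s-(2c-v)\|\big)\Big).$$
This function is even, has the parity of $|s|$, changes by $\pm1$ at every step, and equals $\|s\|$ outside a finite set. So the collection is admissible.

Let $s=2c-v$ with $v$ in the box. The entries with the plus sign have the maximum $2h(v)+|s|$, since $2h(v)-|v|$ changes by $\pm1$ at every step. The entries with the minus sign are at most $2|c|-|s|\le|s|=\|s\|$. Thus $W(s)=2h(v)+|s|$, and it remains to apply Theorem \ref{main}.
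\end{proof}

The Hilbert function of a curve is determined by its values between 0 and the conductor. So the motivic Poincar\'e series of any reduced curve singularity can be recovered from a part of the $H$-function of a link. For $c=(1,\ldots,1)$ we obtain the rank function of an arbitrary matroid. For algebraic links the matroids that arise from unit cubes come from complex hyperplane arrangements (\cite{gn}), and we see that general links obey no such restriction.

\section{Appendix}

{\bf Proof of Lemma \ref{knots}.}

\smallskip
{\bf 1. Two families of knots.} Let $T_n=T(n,n+1)$, and put $y^0(T_n)=(n^2-1)/4$. Its semigroup is the union of the intervals $[jn,jn+j]$, $j\ge0$. Hence its vertices are
$$(A,y)=(kn,\ k^2+y^0),\qquad k\in\tfrac{n-1}2+\Z,\quad|k|\le\tfrac{n-1}2 .$$
We call all of them {\it main} vertices. The local maxima of $W_{T_n}$ are the points
\begin{equation}\label{tips}
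\big(k(n+1),\ k^2+(n^2+2n)/4\big),\qquad k\in\tfrac n2+\Z,\quad|k|\le\tfrac n2-1 .
\end{equation}
The edges have the same coordinates, with $y$ smaller by 1.

For odd $n\ge9$ let $C_n$ be the $(n,n+1)$-cable of the positive trefoil. It is an L-space knot (\cite{hed}) of genus $g_n=n(n+1)/2$. By the cabling formula for the Alexander polynomial, its set $S$ is the semigroup of $T_n$ without the numbers $j(n+1)-1$, $1\le j\le n$. Put $\nu=n^2+7$ and $y^0(C_n)=\nu/4$.

The elements $jn$, $2\le j\le n-1$, give the vertices $(kn,\ k^2+y^0)$ with $k\in\Z$, $|k|\le(n-3)/2$, which we again call main. The elements $j(n+1)$, $0\le j\le n$, give two {\it extreme} vertices $(\pm g_n,g_n)$ and the {\it secondary} vertices with the coordinates (\ref{tips}). Every edge has a secondary end $z'$, and its coordinates are $(A(z')\pm e,\ y(z')+e-1)$ for some $e\ge1$.

In both families a cell which is not a main vertex satisfies
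\begin{equation}\label{cost}
y-y^0\ge(2n-7)/4 .
\end{equation}

For a cell $z$ of $C_n$ and $t\in[-1,1]$ put
$$e_t(z)=y(z)-tA(z)-\frac{\nu(1-t^2)}4\ \ge\ y(z)-\frac{A(z)^2}{\nu}-\frac\nu4 .$$
For a main vertex $e_t\ge7k^2/\nu$, and for the central one ($k=0$) we have $e_t=\nu t^2/4$. For a secondary vertex
$$e_t\ge\frac{2n-7}4-\frac{(2n-6)k^2}{\nu}\ge\frac{7n^2-18n-25}{4\nu}>1,$$
and therefore $e_t>0$ for every edge. For the extreme vertices
$$e_t=(1\mp t)\big(g_n-\nu(1\pm t)/4\big),$$
where the second factor is positive since $g_n>\nu/2$.

Thus $e_t\ge0$ always. It vanishes only for the central vertex at $t=0$ and for the extreme vertices at $t=\pm1$ respectively. By compactness there is $\eta>0$ with the following property:

\smallskip
($*$) for every $t\in[-1,1]$ at most one cell of $C_n$ has $e_t<\eta$, and such a cell is the central vertex or an extreme one.

\smallskip
{\bf 2. Choice of the summands.} Write $\Sigma=\{(\pm a_\alpha,c_\alpha)\}$. We may increase $\mu$, so let it be an integer with $c_\alpha-|a_\alpha|>-\mu$ for all $\alpha$. Choose an even number $E>\mu+2\max|c_\alpha|$ and put
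$$E_\alpha=E-c_\alpha,\qquad\mu'=\mu+E+\tfrac14 .$$
Choose an odd number $n\ge9$, odd numbers $n_{\alpha j}$ for $2\le j\le E_\alpha$, and a multiple $n_0$ of 4. We take them in this order, each one sufficiently large compared with $\mu'$, $\Sigma$ and the previous ones. Put
$$n_{\alpha1}=n_0/2+a_\alpha-\sum_{j\ge2}n_{\alpha j}.$$
This number is odd, because $E_\alpha\equiv a_\alpha\pmod2$. We may assume that all these numbers exceed $2\mu'+4$.

Let $k_0\in\frac12+\Z$ and $k_{\alpha j},k_*\in\Z$ be at most $\mu'$ in absolute value. With $\tau_\alpha=k_{\alpha1}$ we have
\begin{multline}\label{sum}
k_0n_0+\sum_{\alpha,j} k_{\alpha j}n_{\alpha j}+k_*n=\\
\Big(k_0+\frac12\sum_\alpha\tau_\alpha\Big)n_0+\sum_{\alpha,\,j\ge2}(k_{\alpha j}-\tau_\alpha)n_{\alpha j}+k_*n+\sum_\alpha\tau_\alpha a_\alpha .
\end{multline}
By the rapid growth of our numbers, this can be less than $\mu'$ in absolute value only if
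\begin{equation}\label{forced}
\sum_\alpha\tau_\alpha=-2k_0,\qquad k_{\alpha j}=\tau_\alpha,\qquad k_*=0 .
\end{equation}

Let $d$ be a large odd number, and let $T=T_{d-1}$. Let $Z$ be the sum of $T_{n_0}$, all the knots $T_{n_{\alpha j}}$, $m'$ copies of $T_n$ and $m$ copies of $C_n$. We choose $m$ and $m'$ so that
\begin{equation}\label{tune}
\frac{d^2-1}4-\sum y^0=E+\frac14,
\end{equation}
where the sum runs over all summands of $Z$. This is possible with $0\le m'<\nu/8$. Indeed, the numbers $(d^2-1)/4$, $E$, $y^0(T_{n_0})+\frac14$ and $y^0(T_{n_{\alpha j}})$ are even, while $y^0(T_n)$ and $y^0(C_n)$ are consecutive even numbers.

Below, $O(1)$ denotes a quantity bounded independently of $d$. We have $d^2=m\nu+O(1)$.

\smallskip
{\bf 3. The three sets of cells.} We have
$$W_T(x)\le\max_{|t|\le1}\big(tx+d^2(1-t^2)/4\big).$$
Indeed, the right side is 1-Lipschitz, it is at least $|x|$, and by (\ref{tips}) it is at least $W_T$ at every local maximum of $W_T$.

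Let $z$ be a cell of $Z$ with $f_z(0)>-\mu$. Take $t$ at which the maximum is attained for $x=A(z)$. Then the sum of $e_t$ over the $m$ factors of $z$ that belong to the copies of $C_n$ is $O(1)$. By ($*$), all but $O(1)$ of these factors are one and the same vertex, central or extreme.

We put $z$ in $S_0$ if this vertex is central, and in $S_\pm$ if it is $(\pm g_n,g_n)$. Then
$$A(z)=O(1)\ \mbox{on}\ S_0,\qquad\pm A(z)=mg_n+O(1)\ \mbox{on}\ S_\pm .$$
The property 3) holds by construction. Cells connected by the differential have $A$ differing by $O(1)$, so 4) holds for large $d$.

The genus of $T$ is less than $d^2/2=m\nu/2+O(1)$, and $g_n>\nu/2$. Hence for large $d$ and $z\in S_\pm$ we have $W_T(u+A(z))=\pm(u+A(z))$ for $|u|\le\rho$. This is the first half of 2). The second half holds for the cells outside the three sets, because $\pm A(z)-y(z)\le f_z(0)$. For the cells of $S_0$ and $S_\mp$ it holds because $y(z)\ge\sum y^0$, which tends to infinity with $d$.

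\smallskip
{\bf 4. The cells of $S_0$.} For $|x|\le(d-1)/2$ we have $W_T(x)=(d^2-1)/4-|x|$. Put $\kappa(z)=y(z)-\sum y^0$. By (\ref{tune}), if $d$ is large and $A(z)=O(1)$, then
\begin{equation}\label{tent}
f_z(u)=E+\tfrac14-\kappa(z)-|u+A(z)|\quad\mbox{for}\ |u|\le\rho .
\end{equation}
So every $z\in S_0$ satisfies $\kappa(z)+|A(z)|<\mu'$. By (\ref{cost}), all its factors are main vertices. In particular, $z$ is a vertex.

Let $k_0$ and $k_{\alpha j}$ be the indices of these factors in $T_{n_0}$ and $T_{n_{\alpha j}}$, and let $k_*$ be the sum of the other indices. Then $\kappa(z)$ is the sum of the squares of all indices, so $|k_0|$, $|k_{\alpha j}|$ and $|k_*|$ are at most $\mu'$. Moreover, $A(z)$ is the number (\ref{sum}). Hence (\ref{forced}) holds. In particular, $\sum\tau_\alpha$ is odd, and
$$\kappa(z)\ge\tfrac14+\sum_\alpha\tau_\alpha^2E_\alpha .$$
Since $2E_\alpha>E+\mu$ for all $\alpha$, exactly one $\tau_\alpha$ is non-zero, and it equals $\pm1$. Therefore $A(z)=\pm a_\alpha$ and $\kappa(z)\ge\frac14+E_\alpha$. By (\ref{tent}), $f_z(u)=c'-|u\pm a_\alpha|$ with $c'\le c_\alpha$.

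Conversely, fix $\alpha$ and take $k_0=\mp\frac12$, $k_{\alpha j}=\pm1$, and all other indices zero. By (\ref{tent}), this vertex has $f_z(u)=c_\alpha-|u\pm a_\alpha|$. So $f_z(0)>-\mu$, and it belongs to $S_0$. This proves 1).

$\square$

\medskip
{\bf Proof of Lemma \ref{band}.}

For a connected sum along two components of equal weight, the weighted complex is the tensor product of the weighted complexes. So $\Upsilon$ is additive under such sums. The complex of the two-component unlink has two generators, with $A=0$ and $\delta=0,-1$, and its matrix $(c_{xy})$ is zero. Hence its $\Upsilon$ vanishes. A split union is a connected sum of the two links with the two components of this unlink, which proves the first statement.

For the second statement we use grid diagrams (\cite{mos}, \cite{most}). Suppose that the $i$th component carries $n_i$ pairs of markings. Count all empty rectangles, giving the variable $U_i$ to each $O$ and $V_i$ to each $X$ of this component. By the quasi-stabilization formula (\cite{zemq}), every extra pair of markings tensors $\CFL(L)$ with a two-dimensional space, whose generators have $(\delta,A)=(0,0)$ and $(0,-e_i)$. So the weighted complex of the grid has
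\begin{equation}\label{grid}
\omega=\Upsilon(L;t)+r-1+\sum_i(n_i-1)\max(0,t_i).
\end{equation}

Following S. Sarkar (\cite{sar}, see also \cite[Chapter 8]{grid}), we represent the band move by two grids which differ only in one $2\times2$ block, where two $X$ markings pass from one diagonal to the other. The generators, the matrix $(c_{xy})$ and the Maslov grading do not depend on the $X$ markings. The Alexander gradings are given by the formula
$$A_i(x)=\mathcal J\big(x-\tfrac12(\mathbb X+\mathbb O),\ \mathbb X_i-\mathbb O_i\big)-\tfrac12(n_i-1)$$
of \cite{most}. A point outside the rows and columns of the block has zero pairing $\mathcal J$ with the difference of the two sets $\mathbb X$, and so does every lattice point except the centre of the block. Hence $A_i$ does not change for the components away from the band. For the fused components the sum of the $A_i$ changes by an absolutely bounded amount.

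These components have the same weight, so the degrees of all generators change by an absolutely bounded amount, and so does $\omega$. The remaining terms of (\ref{grid}) change by at most 2.

$\square$

\end{document}
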